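\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\g{\mathfrak{g}}
\def\dd{\mathfrak{d}}
\def\fl{\mathfrak{l}}
\def\cO{\mathcal{O}}
\def\cA{\mathcal{A}}
\def\cT{\mathcal{T}}
\def\cD{\mathcal{D}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\h{\hbar}
\def\Uh{U_{\hbar}}
\def\la{\langle}
\def\ra{\rangle}
\def\ve{\varepsilon}
\def\id{\mathrm{id}}
\def\Ger{\mathrm{Ger}}
\def\Br{\mathrm{Br}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}

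\begin{document}

\title[Quantization of Poisson actions]{Quantization of Poisson actions and Poisson homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a finite dimensional Lie bialgebra with Etingof--Kazhdan quantization $\Uh(\g)$. We prove that every Poisson action of $\g$ on a Poisson manifold $M$ lifts to a cocycle-twisted action of $\Uh(\g)$ on a star product algebra of $M$, and that the cocycle can be removed when $H^2(\g,\cO(M))=0$. Consequently, equivariant quantizations exist for all proper Poisson actions of simply connected Poisson Lie groups, for all Poisson actions of compact semisimple groups, and for all Poisson actions of complex semisimple groups on smooth affine varieties. This covers the corresponding Poisson homogeneous spaces, and all quasi-Poisson manifolds of compact semisimple groups. We also quantize moment maps with values in the base of an action Poisson groupoid, including group-valued moment maps.
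\end{abstract}
\maketitle

\section{Introduction and statements of results}

\subsection{Introduction}
Let $G$ be a Poisson Lie group with Lie bialgebra $(\g,\delta)$, and let $(M,\pi)$ be a Poisson manifold with a Poisson action of $G$. Each of the two can be quantized separately: $M$ has a star product by Kontsevich \cite{Ko}, and $\g$ has a quantized enveloping algebra $\Uh(\g)$ by Etingof and Kazhdan \cite{EK}. The {\it equivariant quantization problem} asks for a star product on which $\Uh(\g)$ acts. For transitive actions it is the quantization problem for Drinfeld's Poisson homogeneous spaces \cite{Dr,EKh}. Enriquez and Etingof \cite{EE} formulated a version of it for the quasi-Poisson manifolds of \cite{AKM}.

Our starting point is the paper \cite{LuM} of Lu and Mouquin. They build Poisson groupoids and Poisson actions on double Bruhat cells from two ingredients: a Poisson homogeneous space, and the action Poisson groupoid attached to an action of the double of $\g$ with coisotropic stabilizers. They leave open the relation of their construction to quantization. Here we study the quantization of these two ingredients for an arbitrary Lie bialgebra.

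We show that every Poisson action can be quantized up to a $2$-cocycle, and that the obstructions to removing the cocycle lie in the Lie algebra cohomology $H^2(\g,\cO(M))$. This group involves neither $\pi$ nor $\delta$. It vanishes for all proper actions of simply connected groups and for all actions of compact semisimple groups. No regularity is required of the Poisson structure or of the orbits.

\subsection{Statements of main results}\label{ss-main}
By a {\it manifold} $M$ we mean either a smooth manifold, with $\cO(M)=C^\infty(M,k)$ and $k=\R$ or $\C$, or a smooth affine variety over $k=\C$, with $\cO(M)$ its algebra of regular functions. Tensor fields have coefficients in $k$. Let $(\g,\delta)$ be a finite dimensional Lie bialgebra over $k$, and write $\Uh=\Uh(\g)$. A {\it Poisson action} of $\g$ on $(M,\pi)$ is a Lie algebra homomorphism $\rho$ from $\g$ to the vector fields on $M$ such that
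\[
[\rho(x),\pi]=\rho(\delta x),\qquad x\in\g .
\]

Recall from \cite{BCM,DT} that a {\it twisted action} of $\Uh$ on an algebra $S$ consists of a linear map $h\otimes a\mapsto h\cdot a$ from $\Uh\otimes S$ to $S$ and a convolution invertible map $\chi:\Uh\otimes\Uh\to S$. They satisfy $1\cdot a=a$, $h\cdot 1=\chi(h,1)=\chi(1,h)=\ve(h)$, and
\begin{align}
h\cdot(ab)&=(h_1\cdot a)(h_2\cdot b),\label{eq-meas}\\
(h_1\cdot(h_1'\cdot a))\,\chi(h_2,h_2')&=\chi(h_1,h_1')\,(h_2h_2'\cdot a),\label{eq-tw}\\
(h_1\cdot\chi(h_1',h_1''))\,\chi(h_2,h_2'h_2'')&=\chi(h_1,h_1')\,\chi(h_2h_2',h'').\label{eq-coc}
\end{align}
When $\chi=\ve\otimes\ve$, this says that $S$ is a $\Uh$-module algebra.

\begin{definition}
A {\it twisted quantization} of $(M,\pi,\rho)$ is a star product algebra $\cO_\h(M)=(\cO(M)[[\h]],*)$ for $\pi$, with a twisted action of $\Uh$ by formal series of differential operators, such that $x\cdot f\equiv\rho(x)f$ modulo $\h$ for $x\in\g$. It is an {\it equivariant quantization} if $\chi=\ve\otimes\ve$.
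\end{definition}

Let $\dd=\g\oplus\g^*$ be the double of $\g$, and let $\{x_i\}$ and $\{\xi_i\}$ be dual bases of $\g$ and $\g^*$. Let $\sigma$ be an action of $\dd$ on a manifold $Y$ with coisotropic stabilizers. Then $\pi_Y=\sum_i\sigma(x_i)\otimes\sigma(\xi_i)$ is a Poisson structure, and $\sigma|_\g$ is a Poisson action \cite[\S2.2]{LuM}. A {\it moment map} for $(M,\pi,\rho)$ with values in $Y$ is a $\g$-equivariant map $\mu:M\to Y$ such that
\begin{equation}\label{eq-moment}
\{g,\mu^*f\}=\sum_i\mu^*(\sigma(\xi_i)f)\,\rho(x_i)g,\qquad f\in\cO(Y),\ g\in\cO(M).
\end{equation}
This is the infinitesimal form of a Poisson action on $M$ of the action Poisson groupoid over $Y$ in \cite[\S3.2]{LuM}. It includes moment maps with values in the dual group, and the group-valued moment maps of \cite{AKM}.

Theorems \ref{t-twisted}, \ref{t-equiv}, \ref{t-moment} and \ref{t-groups} give the following.

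\medskip
\noindent{\bf Main Theorems.} {\it 1) Every Poisson action of $\g$ has a twisted quantization. If $H^2(\g,\cO(M))=0$, it has an equivariant quantization.

2) Let $G$ be a connected Poisson Lie group with $H^2(G;\R)=0$, for example a simply connected, compact semisimple or complex semisimple group. Every proper Poisson action of $G$ has an equivariant quantization. If $G$ is complex reductive, so does every algebraic Poisson action on a smooth affine variety. Every Poisson homogeneous space of $G$ with compact stabilizers, or with reductive stabilizers in the algebraic setting, has an equivariant quantization.

3) Let $Y$ be as above, with $H^2(\g,\cO(Y))=0$. Then $Y$ has an equivariant quantization $\cO_\h(Y)$ which is a braided commutative Yetter--Drinfeld algebra over $\Uh$, with coaction $r\mapsto r_0\otimes r_1$, and which has the following property. For every moment map $\mu:M\to Y$ with $H^2(\g,\cO(M))=0$, the map $\mu^*$ deforms to a $\Uh$-linear algebra homomorphism $\mu_\h:\cO_\h(Y)\to\cO_\h(M)$ such that}
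\begin{equation}\label{eq-qmoment}
a*\mu_\h(r)=\mu_\h(r_0)*(r_1\cdot a),\qquad r\in\cO_\h(Y),\ a\in\cO_\h(M).
\end{equation}

For the standard bialgebra structure on a complex semisimple Lie algebra, $\Uh(\g)$ is the Drinfeld--Jimbo quantum group \cite{EK6}. We deduce in Corollary \ref{c-quasi} that every quasi-Poisson manifold of a compact semisimple group has a quantization in the sense of \cite{EE}.

The earlier existence results that we know of fall into three groups.
\begin{itemize}
\item For $\delta=0$, Dolgushev \cite{Do} constructed invariant star products from an invariant connection, and Esposito, Nest, Schnitzer and Tsygan \cite{ENST} quantized moment maps.
\item Particular families of homogeneous spaces were quantized by Etingof and Kazhdan \cite{EKh}, by Donin, Gurevich and Shnider \cite{DGS} (semisimple orbits), by Letzter \cite{Le} (symmetric pairs), and by Enriquez, Etingof and Marshall \cite{EEM} (spaces defined by dynamical $r$-matrices).
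\item In the quasi-Poisson setting, Halbout \cite{Ha} treated free actions. Li-Bland and \v{S}evera \cite{LS} treated actions with coisotropic stabilizers and their fusion products; see also \cite{Mo}. In particular, $Y$ itself was known to be quantizable. The point of 3) is that a single quantization of $Y$ serves for all $M$.
\end{itemize}

The proof starts from the morphism of differential Gerstenhaber algebras from $\wedge\g$ to the polyvector fields on $M$. The formality theorem turns it into an action, up to homotopy, of a differential graded bialgebra on a star product algebra. This step follows Tamarkin's approach to the quantization of Lie bialgebras \cite{Ta2}. Homotopy actions of this kind also appear in the quantization of shifted coisotropic structures \cite{MS,Pr}, which Safronov \cite{Sa} related to Poisson actions. Our contribution is the passage to an actual action. Using a differential graded version of an algebra of Connes and Moscovici \cite{CM}, we construct a $\Uh$-comodule algebra $D_M$ containing $\cO_\h(M)$. An equivariant quantization is then obtained by deforming a single module over $D_M/\h D_M$.

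The operadic results that we use are recalled in \S\ref{s-formality}, and the general algebraic construction is given in \S\ref{s-alg}. Poisson actions are quantized in \S\ref{s-actions} and moment maps in \S\ref{s-moment}. Applications to groups are in \S\ref{s-groups}.

\subsection{Notation}
We put $x\wedge y=x\otimes y-y\otimes x$ and $\{f,g\}=\pi(df,dg)$. A star product for $\pi$ is an associative bidifferential deformation $*$ of the product of $\cO(M)$, with unit $1$, such that $f*g-g*f\equiv\h\{f,g\}$ modulo $\h^2$.

Modules over $k[[\h]]$ are topologically free in each degree. Their tensor products, direct sums and bases are understood in the $\h$-adic sense, and $W/\h$ means $W/\h W$. Differentials have degree $1$, ``dg'' means differential graded, and the Koszul sign rule is in force. For an algebra $A$, unital or not, $A^+$ denotes $A$ with a new unit adjoined. Coproducts and right coactions are written $h\mapsto h_1\otimes h_2$ and $d\mapsto d_0\otimes d_1$.

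The Etingof--Kazhdan functor is taken for a fixed even rational associator, so that it commutes with duality \cite{EG}.

\section{Brace algebras and formality}\label{s-formality}

\subsection{Complexes over $k[[\h]]$}
The next lemma will often be used without comment.

\begin{lemma}\label{l-flat}
Let $P$ be a complex with $H^i(P/\h)=0$ for $i\neq0$. Then $P$ is homotopy equivalent to $H^0(P/\h)[[\h]]$. In particular, $H^i(P)=0$ for $i\neq 0$, the module $H^0(P)$ is topologically free, and $H^0(P)/\h=H^0(P/\h)$.
\end{lemma}

\begin{proof}
Write $P=(P/\h)[[\h]]$, choose a contraction of $P/\h$ onto its cohomology, and apply the homological perturbation lemma. The transferred differential vanishes for degree reasons.
\end{proof}

\subsection{Brace algebras}\label{ss-brace}
A {\it brace algebra} \cite{GJ,GV} is a dg associative algebra $\cA$, not necessarily unital, with operations $a\{b_1,\dots,b_n\}$ of degree $-n$. The axioms say that the bar coalgebra $\bigoplus_{n\geq0}\cA[1]^{\otimes n}$ is a dg bialgebra under the product
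\[
\la a_1|\cdots|a_m\ra\,\la b_1|\cdots|b_n\ra=\sum\pm\la b_1|\cdots|a_1\{b_i,\dots\}|\cdots|a_m\{\dots,b_j\}|\cdots|b_n\ra .
\]
Here the $a$'s are inserted in order, each absorbs a possibly empty string of consecutive $b$'s, and $a\{\,\}=a$. The coproduct is deconcatenation, and the differential is the coderivation with
\begin{equation}\label{eq-bar}
d\la a\ra=-\la da\ra,\qquad d\la a|b\ra=-\la da|b\ra+(-1)^{|a|}\la a|db\ra+(-1)^{|a|}\la ab\ra .
\end{equation}
Modulo shorter words, the product is the shuffle product. One-letter words are primitive, and their commutator is $\la[a,b]\ra$, where $[a,b]$ is the Gerstenhaber bracket. The cohomology of $\cA$ is a Gerstenhaber algebra. We denote the operad of brace algebras by $\Br$.

The normalized polydifferential Hochschild cochains of $\cO(M)$ form a brace algebra $\cD(M)$. Those of a star product algebra $S=(\cO(M)[[\h]],*)$ form a brace algebra $\cD(M,*)$. The projection $\cD(M,*)\to S$ to the $0$-cochains induces a surjection of bar coalgebras. Its kernel is spanned by the words with a letter of positive degree, and is a left ideal by the formula for the product. Hence {\it the bar coalgebra of $S$ is a left dg module coalgebra over that of $\cD(M,*)$}.

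\subsection{The formality theorem}
For a graded module $W$, let $\fl(W)$ be the cofree conilpotent Lie coalgebra on $W[1]$. A $\Ger_\infty$-structure on $W$ is a codifferential on the cofree Gerstenhaber coalgebra $\Sym(\fl(W)[1])$, and an $\infty$-morphism is a morphism of these dg coalgebras. In particular, they define $L_\infty$-structures and $L_\infty$-morphisms on the spaces $\fl(W)$. Let $\cT(M)$ be the Gerstenhaber algebra of polyvector fields on $M$. We use the following known results.

\begin{theorem}\label{t-input}
There is a quasi-isomorphism of operads $\Psi:\Ger_\infty\to\Br$, inducing the identity of the Gerstenhaber operad, with the following properties.

a) For every manifold $M$ there is an $\infty$-morphism $F:\cT(M)\to\cD(M)$ which induces the Hochschild--Kostant--Rosenberg isomorphism of Gerstenhaber algebras.

b) If $*=m+y$ is a star product, where $m$ is the product of $\cO(M)$, then the $\Ger_\infty$-algebra $\cD(M,*)$ is the twist of $\cD(M)[[\h]]$ by the Maurer--Cartan element $y$.

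c) $\Psi$ is homotopic to Tamarkin's morphism $\Psi_0$. For a brace algebra $\cA$, the $\Ger_\infty$-structure defined by $\Psi_0$ comes from a dg Lie bialgebra structure on $\fl(\cA)$, whose Etingof--Kazhdan quantization is the bar bialgebra of $\cA$.
\end{theorem}

The morphism $\Psi_0$ is constructed in \cite{Ta1}; see also \cite{Hi,CVdB}. Property a) is Tamarkin's formality theorem in the global form of \cite{CVdB,DTT}. These papers prove it for the sheaves $\cT$ and $\cD$. Both sheaves are acyclic on $M$, so it holds for global sections. It depends only on the homotopy class of $\Psi$, since homotopic morphisms define structures related by an $\infty$-isomorphism with linear part the identity. By Dolgushev and Willwacher \cite[Theorem 1.1 and Corollary 1.2]{DW}, every homotopy class contains a morphism satisfying b). For degree reasons, the $L_\infty$-structure that $\Psi$ defines on $\cA[1]$ is the dg Lie structure given by the Gerstenhaber bracket \cite[\S2]{DTT}.

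For a Poisson structure $\pi$, let $d_\pi$ be the Poisson differential on $\cT(M)$, normalized by $d_\pi f=\{f,\cdot\}$ on functions and $d_\pi X=[X,\pi]$ on vector fields.

\begin{corollary}\label{c-twist}
For every Poisson manifold $(M,\pi)$ there are a star product $*$ for $\pi$ and an $\infty$-morphism
\[
F^\pi:\ (\cT(M)[[\h]],\,-\h d_\pi)\longrightarrow\cD(M,*)
\]
whose linear part, modulo $\h$, is the identity on functions and vector fields.\end{corollary}

\begin{proof}
The morphism $F$ sends the Maurer--Cartan element $x=\pm\h\pi$ to a Maurer--Cartan element $y$. Choose the sign so that $*=m+y$ is a star product for $\pi$. Multiplication by $x$ is a coderivation of the cofree Gerstenhaber coalgebra, and so is multiplication by $y$. Thus $F^\pi=e^{-y}Fe^{x}$ is an $\infty$-morphism between the twisted algebras, and it reduces to $F$ modulo $\h$. Its target is $\cD(M,*)$ by b).

The source has its original product and bracket, and the differential $\pm\h d_\pi$. To find the sign, note that for vector fields $X$ and $X'$ our conventions \eqref{eq-bar} give
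\[
(dX)\{f,g\}=X(f*g)-X(f)*g-f*X(g),\qquad (XX')\{f,g\}=-X(f)*X'(g).
\]
Hence $dX/\h$ represents $-[X,\pi]$ modulo $\h$.
\end{proof}

From now on, $F$ is fixed for each $M$, and $\cO_\h(M)$ denotes this star product algebra.

\subsection{Rectification}
\begin{lemma}\label{l-rect}
There are a functor $V\mapsto\cA(V)$ from dg Gerstenhaber algebras over $k[[\h]]$ to brace algebras, and a natural $\infty$-morphism $V\to\cA(V)$ whose linear part $\iota$ is a quasi-isomorphism modulo $\h$. Every $\infty$-morphism from $V$ to a brace algebra is the composite of this one with a unique strict morphism of brace algebras.
\end{lemma}

\begin{proof}
The map $\Psi$ is an operadic twisting morphism from the Koszul dual cooperad of $\Ger$ to $\Br$. It gives a bar-cobar adjunction \cite[\S11.3]{LV}. Let $\cA(V)$ be the cobar construction of $\Sym(\fl(V)[1])$, taken without its counit. The unit of the adjunction is the required $\infty$-morphism. Modulo $\h$, filter $\cA(V)$ by the number of letters from $V$. The associated graded complex is the Koszul complex of the twisting morphism, evaluated on $V/\h$. Since $\Psi$ is a quasi-isomorphism, it is quasi-isomorphic to $V/\h$ by \cite[\S6.6]{LV}.
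\end{proof}

We denote the bar bialgebra of $\cA(V)$ by $K(V)$. In what follows, the differential of $V$ is always divisible by $\h$. Then $\iota$ identifies the Gerstenhaber algebras $V/\h$ and $H(\cA(V)/\h)$.

\section{Algebras associated to pairs of module algebras}\label{s-alg}

\subsection{$K$-algebras}\label{ss-Kalg}
Let $K=K(V)$.

\begin{definition}
A {\it $K$-algebra} is a unital left dg $K$-module algebra $E$, together with an element $\omega\in E^1$ such that $d\omega+\omega^2=0$. Its cohomology is always taken for the differential $d+[\omega,\cdot]$.
\end{definition}

The element $\omega$ need not be invariant. We put
\[
\tau(u)=(-1)^{|u|}u\cdot\omega-\ve(u)\omega,\qquad u\in K .
\]
The trivial $K$-algebra $k[[\h]]$, with $\omega=0$, is denoted by $\mathbf 1$.

Let $C$ be the bar coalgebra of a dg algebra $A$, and suppose that $C$ is a left dg $K$-module coalgebra. Let $E(C)$ be the unital tensor algebra on generators $\bar c$, $c\in C$, of degree $|c|+1$. It is a $K$-algebra, with
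\[
d\bar c=-\overline{dc}-(-1)^{|c_1|}\,\bar c_1\bar c_2,\qquad u\cdot\bar c=(-1)^{|u|}\,\overline{uc},\qquad\omega=\bar1 .
\]
For the differential $d+[\omega,\cdot]$, the elements $\bar c$ with $\ve(c)=0$ generate the usual cobar construction of $C$, which is a resolution of $A^+$. The algebra $E(C)$ is the free product of this subalgebra with the one generated by $\omega$. The latter has cohomology $k[[\h]]$, since its differential sends $\omega$ to $\omega^2$. Therefore
\begin{equation}\label{eq-HE}
H(E(C))=H(A)^+,
\end{equation}
and a cocycle $a\in A$ is represented by $\overline{\la a\ra}$. The same holds modulo $\h$.

For any $K$-algebra $E$, the Maurer--Cartan equation shows that $\bar u\mapsto(-1)^{|u|}u\cdot\omega$ is a morphism of $K$-algebras $E(K)\to E$. By \eqref{eq-HE}, the map $v\mapsto\tau\la\iota v\ra$ thus induces an algebra homomorphism
\begin{equation}\label{eq-tau}
(V/\h)^+\longrightarrow H(E/\h).
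\end{equation}

\subsection{The algebra $E\odot E'$}\label{ss-odot}
Let $(E,\omega)$ and $(E',\omega')$ be $K$-algebras. As in \cite{CM}, give $E\otimes K\otimes E'$ the associative product
\[
(a\otimes u\otimes b)(a'\otimes u'\otimes b')=\pm\,a(u_1\cdot a')\otimes u_2u'\otimes(u_3\cdot b')b .
\]
It contains $K$. The maps $\alpha(a)=a\otimes1\otimes1$ and $\beta(b)=1\otimes1\otimes b$ are a homomorphism and an anti-homomorphism with commuting images. The left modules over this algebra are the $E$-$E'$-bimodules in the monoidal category of $K$-modules.

The element $\theta=\alpha(\omega)-\beta(\omega')$ satisfies $d\theta+\theta^2=0$. We denote by $E\odot E'$, or $E\odot_KE'$, the algebra $E\otimes K\otimes E'$ with the differential $d_\theta=d+[\theta,\cdot]$. The maps $\alpha$ and $\beta$ commute with the twisted differentials. Expanding $[\theta,u]$ for $u\in K$ gives
\begin{equation}\label{eq-dtheta}
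d_\theta u=du-\tau(u_1)\otimes u_2\otimes1+(-1)^{|u_1|}\,1\otimes u_1\otimes\tau(u_2).
\end{equation}
In particular,
\begin{equation}\label{eq-one}
d_\theta\la a\ra=-\la da\ra-\alpha(\tau\la a\ra)+\beta(\tau\la a\ra),\qquad a\in\cA(V).
\end{equation}
Note that $\mathbf1\odot\mathbf1=K$.

\begin{lemma}\label{l-ss}
The filtration of $K$ by the length of words gives a convergent spectral sequence
\[
\Tor^{(V/\h)^+}\big(H(E/\h),\,H(E'/\h)\big)\ \Longrightarrow\ H\big((E\odot E')/\h\big),
\]
where the module structures are given by \eqref{eq-tau}.
\end{lemma}

\begin{proof}
Modulo $\h$, the filtration is exhaustive and bounded below. Since $\tau(1)=0$, formula \eqref{eq-dtheta} shows that the differential of the associated graded complex comes from those of $E$, $E'$ and $\cA(V)$. The first page is therefore
\[
\bigoplus_{n\geq0}H(E/\h)\otimes(V/\h)[1]^{\otimes n}\otimes H(E'/\h).
\]
The terms of $d_\theta$ that lower the length by one either multiply two adjacent letters or apply $\tau$ to the first or last letter. They form the differential of the two-sided bar complex.
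\end{proof}

We shall combine this lemma with the Koszul resolution. It shows that $\Tor^{\wedge\g}(k,k)\cong\Sym\g$ lies in total degree $0$, and has a basis formed by the shuffle products of $\la x_{i_1}\ra,\dots,\la x_{i_n}\ra$ with $i_1\leq\dots\leq i_n$.

\section{Quantization of Poisson actions}\label{s-actions}

\subsection{The quantum group}
Extend $\delta$ to a derivation of $\wedge\g$, and set
\[
V=\big((\wedge^{\geq1}\g)[[\h]],\,-\h\delta\big),\qquad K=K(V).
\]
With the Schouten bracket, $V$ is a non-unital dg Gerstenhaber algebra, and $(V/\h)^+=\wedge\g$. The following is a form of Tamarkin's construction \cite{Ta2}.

\begin{proposition}\label{p-U}
The cohomology of $K/\h$ lies in degree $0$, and the bialgebra $H^0(K)$ is isomorphic to $\Uh(\g)$. Modulo $\h$, an element $x\in\g$ corresponds to the class of $\la\iota x\ra$.
\end{proposition}

\begin{proof}
By Lemma \ref{l-ss}, $H(K/\h)$ lies in degree $0$, and the ordered monomials in the classes of the $\la\iota x_i\ra$ form a basis. These classes are primitive, and $[\iota x,\iota y]$ is cohomologous to $\iota[x,y]$ modulo $\h$. Thus $H^0(K)/\h=U\g$ as bialgebras.

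Write $\delta x=\sum y\wedge z$, and choose $a\in\cA(V)^1$ such that $\iota(\delta x)\equiv\sum\iota y\,\iota z+da$ modulo $\h$. By \eqref{eq-bar}, the element
\[
\tilde x=\la\iota x\ra+\h\sum\la\iota y|\iota z\ra+\h\la a\ra
\]
is closed modulo $\h^2$. Since $H^1(K)=0$, it is congruent to a cocycle modulo $\h^2$. We have $(\Delta-\Delta^{\rm op})\tilde x\equiv\h\,\delta x$ modulo $\h^2$, so $H^0(K)$ is a quantization of $(\g,\delta)$.

To identify it, we use Theorem \ref{t-input} c). The Etingof--Kazhdan functor is given by universal formulas in the bracket and cobracket \cite[Part II]{EK}. Since these are chain maps, it suffices to compute the cohomology of the dg Lie bialgebra $\fl(\cA(V))$.

There is an $\infty$-morphism with linear part $\iota$ from $V$ to $\cA(V)$, now with the structure defined by $\Psi_0$. It restricts to a map of dg Lie coalgebras $\fl(V)\to\fl(\cA(V))$, which is a quasi-isomorphism by the length filtration. This map is the linear part of an $L_\infty$-morphism, so it preserves brackets on cohomology.

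Modulo $\h$, $\fl(V)$ is the Harrison complex of a free graded commutative algebra, so its cohomology is $\g$ in degree $0$. Projection to one-letter words therefore identifies the Lie algebra $H(\fl(V))$ with $\g[[\h]]$. The two-letter part of the cocycle that projects to $x$ is determined by $\h\,\delta x$, so the cobracket is a constant multiple of $\h\delta$. The constant is $1$ by the preceding computation. Hence $H^0(K)$ is the Etingof--Kazhdan quantization of $(\g[[\h]],\h\delta)$, which is $\Uh(\g)$.
\end{proof}

\subsection{The comodule algebra $D_M$}\label{ss-D}
Let $\rho$ be a Poisson action on $(M,\pi)$, and put $S=\cO_\h(M)$. The Poisson condition says that
\[
\wedge\rho:\ V\longrightarrow(\cT(M)[[\h]],\,-\h d_\pi)
\]
is a morphism of dg Gerstenhaber algebras. By Lemma \ref{l-rect}, its composite with $F^\pi$ gives a morphism of brace algebras $\psi:\cA(V)\to\cD(M,*)$. By \S\ref{ss-brace}, the bar coalgebra $C$ of $S$ becomes a $K$-module coalgebra.

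Set $E_M=E(C)$. Then $H(E_M)=S^+$ by \eqref{eq-HE}. For $a\in\cA(V)$, the element $\tau\la a\ra$ is zero if $|a|\neq0$, and it is a cocycle representing $\psi(a)\in S$ if $|a|=0$.

By Lemma \ref{l-ss}, the cohomology of $(E_M\odot\mathbf1)/\h$ lies in degree $0$, with associated graded space $\cO(M)^+\otimes\Sym\g$. By \eqref{eq-one}, $\la\iota x\ra$ is a cocycle modulo $\h$ for $x\in\g$. Denote its class by $j(x)$. The ordered monomials in the $j(x_i)$ form a basis over $\alpha(\cO(M)^+)$. Since $\la\iota x\ra$ is primitive and $\psi(\iota x)\equiv\rho(x)$, we have
\begin{equation}\label{eq-rel1}
[j(x),\alpha(f)]=\alpha(\rho(x)f),\qquad f\in\cO(M).
\end{equation}

Let $e\in H^0(E_M\odot\mathbf1)$ be the image under $\alpha$ of the unit of $S\subset S^+$. It is an idempotent, and it is central modulo $\h$ by \eqref{eq-rel1}. The two off-diagonal summands of its Peirce decomposition vanish modulo $\h$, and therefore vanish. So $e$ is central. Define
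\[
D_M=e\,H^0(E_M\odot\mathbf1).
\]
We regard $S$ as a subalgebra of $D_M$ through $\alpha$, and write $j(x)$ for $ej(x)$.

\begin{proposition}\label{p-D}
1) $D_M$ is a right $\Uh$-comodule algebra. The coaction $\Delta$ sends $a\in S$ to $a\otimes1$, and modulo $\h$ it sends $j(x)$ to $j(x)\otimes1+1\otimes x$.

2) Lifts of the ordered monomials in the $j(x_i)$ form a basis of $D_M$ as a left $S$-module.

3) There is a $2$-cocycle $c$ on $\g$ with values in $\cO(M)$ such that, in $D_M/\h$,
\[
[j(x),j(y)]=j([x,y])+c(x,y),\qquad x,y\in\g .
\]
\end{proposition}

\begin{proof}
The map $\id\otimes\Delta:E_M\odot\mathbf1\to(E_M\odot\mathbf1)\otimes K$ is a coassociative and counital algebra homomorphism. It sends $\theta$ to $\theta\otimes1$, so it commutes with the twisted differentials. Taking cohomology gives 1). Statement 2) was shown above modulo $\h$, and follows by Lemma \ref{l-flat}.

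For 3), we have $[\iota x,\iota y]\equiv\iota[x,y]+da$ modulo $\h$ for some $a\in\cA(V)^0$. By \eqref{eq-one}, $\la da\ra$ is cohomologous to $-\psi(a)$, which is a function. The Jacobi identity and \eqref{eq-rel1} show that $c$ is a cocycle.
\end{proof}

\subsection{Twisted quantizations}
Let $\lambda:D_M\to S$ be a left $S$-linear map with $\lambda(1)=1$. Such maps exist by Proposition \ref{p-D}. Consider the map of left $S$-modules and right $\Uh$-comodules
\begin{equation}\label{eq-Lambda}
\Lambda:\ D_M\longrightarrow S\otimes\Uh,\qquad\Lambda(d)=\lambda(d_0)\otimes d_1 .
\end{equation}
Modulo $\h$, it sends $j(x_{i_1})\cdots j(x_{i_n})$ to $1\otimes x_{i_1}\cdots x_{i_n}$ plus terms of lower degree. Hence it is bijective. Define
\[
\gamma(h)=\Lambda^{-1}(1\otimes h),\qquad h\cdot a=\lambda(\gamma(h)a),\qquad\chi(h,h')=\lambda(\gamma(h)\gamma(h')).
\]

\begin{theorem}\label{t-twisted}
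These formulas define a twisted quantization of $(M,\pi,\rho)$.
\end{theorem}

\begin{proof}
We first argue as in \cite{DT}. The map $\gamma$ is a comodule map, with $\gamma(1)=1$ and $\lambda\gamma=\ve$. Every $d\in D_M$ satisfies
\begin{equation}\label{eq-expand}
d=\lambda(d_0)\gamma(d_1),
\end{equation}
because both sides have the same image under $\Lambda$. In particular,
\[
\gamma(h)a=(h_1\cdot a)\gamma(h_2),\qquad\gamma(h)\gamma(h')=\chi(h_1,h_1')\gamma(h_2h_2').
\]
Expand each of $\gamma(h)ab$, $\gamma(h)\gamma(h')a$ and $\gamma(h)\gamma(h')\gamma(h'')$ in the two possible ways, and apply $\lambda$. This gives \eqref{eq-meas}, \eqref{eq-tw} and \eqref{eq-coc}. The map $\chi$ is convolution invertible, because $\chi(1,1)=1$ and $U\g\otimes U\g$ is a connected coalgebra. Modulo $\h$ we have $\gamma(x)=j(x)-\lambda(j(x))$, so $x\cdot f\equiv\rho(x)f$ by \eqref{eq-rel1}.

It remains to show that $\Uh$ acts by differential operators. Suppose that, for every $h$, the coefficients of $\h^0,\dots,\h^{n-1}$ in the operator $h\cdot$ are differential operators, and let $P_h\in\End(\cO(M))$ be the coefficient of $\h^n$. Up to differential operators, $P_h$ depends only on the image of $h$ in $U\g$. We argue by induction on the degree of this image, and may assume that $\ve(h)=0$. Modulo $\h$, the tensor $\Delta h-h\otimes1-1\otimes h$ involves only elements of lower degree. The coefficient of $\h^n$ in \eqref{eq-meas} then shows that
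\[
P_h(fg)-P_h(f)g-fP_h(g)
\]
is a bidifferential operator. Thus $P_h$ is local, and its commutators with functions are differential operators of locally bounded order. So $P_h$ is a differential operator.
\end{proof}

\subsection{Equivariant quantizations}
\begin{theorem}\label{t-equiv}
Assume that $H^2(\g,\cO(M))=0$. Then the left $S$-module structure on $S$ extends to a $D_M$-module structure. For any such extension, the map $\lambda(d)=d\cdot1$ defines an equivariant quantization of $(M,\pi,\rho)$, in which $h\in\Uh$ acts as $\gamma(h)$.
\end{theorem}

\begin{proof}
The cocycle $c$ is a coboundary, so we can add functions to the elements $j(x)$ to make $j$ a Lie algebra homomorphism. By \eqref{eq-rel1} and Proposition \ref{p-D}, the algebra $D_0=D_M/\h$ is then the smash product $\cO(M)\#U\g$. It is free as a right $U\g$-module, and $\cO(M)=D_0\otimes_{U\g}k$ is a left $D_0$-module. Hence
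\[
H\!H^2\big(D_0,\End(\cO(M))\big)=\Ext^2_{D_0}(\cO(M),\cO(M))=H^2(\g,\cO(M))=0 .
\]

Suppose that a $k[[\h]]$-linear map $D_M\to\End(\cO(M))[[\h]]$ lifts this module structure and is multiplicative modulo $\h^n$. Its defect of multiplicativity at order $\h^n$ is a Hochschild $2$-cocycle of $D_0$. It is therefore a coboundary, and can be removed by a correction of order $\h^n$. By induction, $\cO(M)$ deforms to a $D_M$-module. This module is free of rank one over $S$, since it is so modulo $\h$. This proves the first statement.

Now let $\lambda(d)=d\cdot1$. Then $h\cdot a=\gamma(h)\cdot a$, and
\[
\chi(h,h')=\gamma(h)\cdot\lambda(\gamma(h'))=\ve(h')\,\lambda(\gamma(h))=\ve(h)\ve(h').\qedhere
\]
\end{proof}

\section{Quantum moment maps}\label{s-moment}

\subsection{The algebra $B_M$}
Let $(Y,\sigma)$ be as in \S\ref{ss-main}. The action Lie algebroids $Y\times\g$ and $Y\times\g^*$ form a Lie bialgebroid; see \cite{LM} and \cite[\S3.2]{LuM}. In other words, $\cO(Y)\otimes\wedge\g$ is a dg Gerstenhaber algebra. Its bracket extends that of $\g$ by $[x,f]=\sigma(x)f$. We take as differential the extension of $\delta$ by
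\[
\delta f=-\sum_i\sigma(\xi_i)f\otimes x_i,\qquad f\in\cO(Y),
\]
which is the negative of the Chevalley--Eilenberg differential of $\g^*$. Set
\[
V_Y=\big((\cO(Y)\otimes\wedge\g)[[\h]],\,-\h\delta\big),\qquad L=K(V_Y).
\]
The inclusion $V\subset V_Y$ gives a morphism of dg bialgebras $K\to L$.

Let $\mu:M\to Y$ be a moment map. By equivariance and \eqref{eq-moment}, the map $\mu^*\otimes\wedge\rho$ extends $\wedge\rho$ to a morphism of dg Gerstenhaber algebras on $V_Y$. Hence the $K$-algebra structure on $E_M$ extends to an $L$-algebra structure. This applies in particular to $M=Y$ and $\mu=\id$. Write $R=\cO_\h(Y)$ and $S=\cO_\h(M)$.

Since $V_Y$ is unital, $V_Y^+=k[[\h]]\times V_Y$. The Tor algebra of Lemma \ref{l-ss} for $E_M\odot_LE_Y$ is therefore
\[
k\times\Tor^{\cO(Y)\otimes\wedge\g}(\cO(M),\cO(Y))=k\times(\cO(M)\otimes\Sym\g),
\]
which lies in total degree $0$. As in \S\ref{ss-D}, we have classes $j(x)$ satisfying \eqref{eq-rel1}, and $e=\alpha(1_S)$ is central. Define
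\[
B_M=e\,H^0(E_M\odot_LE_Y).
\]
Lifts of the ordered monomials in the $j(x_i)$ form a basis of $B_M$ over $\alpha(S)$.

For $f\in\cO(Y)$, formula \eqref{eq-one} with $a=\iota f$ gives
\begin{equation}\label{eq-ab}
\beta(\psi_Y\iota f)=\alpha(\psi_M\iota f)-\h\la\iota\delta f\ra
\end{equation}
in cohomology, where $\psi_Y\iota f\equiv f$ and $\psi_M\iota f\equiv\mu^*f$ modulo $\h$. In particular, the commuting idempotents $\beta(1_R)$ and $e$ agree modulo $\h$, so they are equal. We thus have a unital homomorphism $\alpha:S\to B_M$ and a unital anti-homomorphism $\beta:R\to B_M$ with commuting images.

\subsection{Tensor products of modules}
Every left $B_M$-module is a right $R$-module through $\beta$. Every left module over $B_Y$ or $D_Y$ is a left $R$-module through $\alpha$. We consider only those that are free over $R$.

\begin{lemma}\label{l-tensor}
Let $N$ be a $B_M$-module, $N'$ a $B_Y$-module, $N''$ a $D_Y$-module, and $W$ a $\Uh$-module. Then $N\otimes_RN'$ is a $B_M$-module and $N\otimes_RN''$ is a $D_M$-module, functorially in each factor. The algebra $\alpha(S)$ acts on the first factor, $\beta(R)\subset B_M$ acts on $N'$, and modulo $\h$ the element $j(x)$ acts as $j(x)\otimes1+1\otimes j(x)$. The identifications
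\[
(N\otimes_RN')\otimes_RN''=N\otimes_R(N'\otimes_RN''),\qquad(N\otimes_RN'')\otimes W=N\otimes_R(N''\otimes W)
\]
are $D_M$-linear, where the tensor products with $W$ are defined by the coactions.
\end{lemma}

\begin{proof}
Consider the complex
\[
P=(E_M\odot_LE_Y)\otimes_{E_Y}(E_Y\odot_K\mathbf1),
\]
where $E_Y$ acts by left multiplication, through $\beta$ on the first factor and through $\alpha$ on the second. It is a right dg module over the tensor product of the two factors. Before twisting, it is a tensor product of bimodules in the category of $K$-modules. So it also has a left action of $E_M\odot_K\mathbf1$, which commutes with the right action. The left action respects the twisted differentials, because the terms $-\beta(\omega_Y)\otimes1$ and $1\otimes\alpha(\omega_Y)$ cancel on $P$.

Modulo $\h$, the length filtration of the second factor has quotients that are free over $E_Y$. The cohomology of this factor is projective over $\cO(Y)^+$. By the K\"unneth spectral sequence and Lemma \ref{l-flat}, $H^0(P)$ is the tensor product over $R^+$ of the cohomologies of the two factors. Its summand $B_M\otimes_RD_Y$ is therefore a bimodule, with $D_M$ acting on the left and $B_M\otimes D_Y$ on the right. This makes
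\[
N\otimes_RN''=(B_M\otimes_RD_Y)\otimes_{B_M\otimes D_Y}(N\otimes N'')
\]
a $D_M$-module. The formula for $j(x)$ holds because $\la\iota x\ra$ is primitive.

For $N\otimes_RN'$, apply the same argument with $E_Y\odot_LE_Y$ as the second factor. Its cohomology is again projective over $\cO(Y)^+$. By functoriality, it suffices to check the last statement for the regular modules. In each case both sides then come from a single threefold tensor product of complexes, on which $K$ acts through the iterated coproduct.
\end{proof}

\subsection{The moment map}
Assume that $H^2(\g,\cO(Y))=0$. Fix a $D_Y$-module structure on $R$ as in Theorem \ref{t-equiv}. It makes $R$ a $\Uh$-module algebra.

By Lemma \ref{l-tensor}, $B_M=B_M\otimes_RR$ is a $D_M$-module. The action commutes with right multiplication, so it is given by an algebra homomorphism $u_M:D_M\to B_M$. For every $B_M$-module $N$, the $D_M$-module $N\otimes_RR$ is the pullback of $N$ along $u_M$. The map $u_M$ is left $S$-linear, and modulo $\h$ it sends $j(x)$ to $j(x)$ plus a function. Hence it is an isomorphism. Define
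\[
i_M=u_M^{-1}\beta:\ R\longrightarrow D_M .
\]
This is an anti-homomorphism whose image commutes with $S$. By \eqref{eq-ab}, it reduces to $\mu^*$ modulo $\h$. Using the map \eqref{eq-Lambda} for $Y$, define
\[
\kappa:\ R\longrightarrow R\otimes\Uh,\qquad\kappa(r)=r_0\otimes r_1=\Lambda(i_Y(r)).
\]
The map $\kappa$ does not depend on $M$.

\begin{lemma}\label{l-central}
For $r\in R$ and $d\in D_M$, one has
\begin{align}
d\;i_M(r)&=i_M(d_1\cdot r)\,d_0,\label{eq-A}\\
\Delta(i_M(r))&=i_M(r_0)\otimes r_1.\label{eq-B}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq-meas}, the multiplication $R\otimes R\to R$ is $D_Y$-linear, where the first factor is a $D_Y$-module and the second a $\Uh$-module. Apply $B_M\otimes_R-$. By Lemma \ref{l-tensor}, the resulting map
\[
B_M\otimes R\longrightarrow B_M,\qquad b\otimes r\longmapsto\beta(r)b,
\]
is $D_M$-linear. At $b=1$, this is \eqref{eq-A}.

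Next, $\Lambda(d)=d\cdot(1\otimes1)$ for $d\in D_Y$. So $\Lambda u_Y^{-1}:B_Y\otimes_RR\to R\otimes\Uh$ is an isomorphism of $D_Y$-modules. Applying $B_M\otimes_R-$ gives an isomorphism of $D_M$-modules
\[
(B_M\otimes_RB_Y)\otimes_RR\ \cong\ B_M\otimes\Uh ,
\]
which sends $1\otimes1\otimes1$ to $1\otimes1$. On the left, $i_M(r)$ acts as $\beta(r)$. It takes $1\otimes1\otimes1$ to $1\otimes\beta(r)\otimes1$, whose image on the right is $\beta(r_0)\otimes r_1$. On the right, $i_M(r)$ takes $1\otimes1$ to $(u_M\otimes\id)\Delta(i_M(r))$. This proves \eqref{eq-B}.
\end{proof}

Recall from \cite{Lu,BM} that a $\Uh$-module algebra $R$ with a right coaction $\kappa$ is a {\it braided commutative Yetter--Drinfeld algebra} if $\kappa(1)=1\otimes1$ and
\begin{equation}\label{eq-YD}
\begin{gathered}
\kappa(rr')=r_0r_0'\otimes r_1'r_1,\qquad r'r=r_0(r_1\cdot r'),\\
h_1\cdot r_0\otimes h_2r_1=(h_2\cdot r)_0\otimes(h_2\cdot r)_1h_1 .
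\end{gathered}
\end{equation}

\begin{theorem}\label{t-moment}
1) Let $\mu:M\to Y$ be a moment map with $H^2(\g,\cO(M))=0$, and let $\lambda:D_M\to S$ be as in Theorem \ref{t-equiv}. Then $\mu_\h=\lambda\circ i_M$ is a $\Uh$-linear algebra homomorphism. It reduces to $\mu^*$ modulo $\h$ and satisfies \eqref{eq-qmoment}.

2) The map $\kappa$ makes $R$ a braided commutative Yetter--Drinfeld algebra, and
\begin{equation}\label{eq-kappa}
\kappa(r)\equiv r\otimes1+\h\sum_i\sigma(\xi_i)r\otimes x_i\pmod{\h^2}.
\end{equation}
\end{theorem}

\begin{proof}
1) Since $i_M(r)$ commutes with $S$, it acts on the module $S$ by $a\mapsto a\,\mu_\h(r)$. As $i_M$ is an anti-homomorphism, $\mu_\h$ is a homomorphism. It reduces to $\mu^*$ because $i_M$ does. By \eqref{eq-expand} and \eqref{eq-B}, we have
\[
i_M(r)=\mu_\h(r_0)\gamma(r_1),
\]
and applying both sides to $a\in S$ gives \eqref{eq-qmoment}. Finally, take $d=\gamma(h)$ in \eqref{eq-A} and apply both sides to $1\in S$. This gives $h\cdot\mu_\h(r)=\mu_\h(h\cdot r)$.

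2) Take $M=Y$ in 1). Then $\mu_\h=(\id\otimes\ve)\kappa$ by definition, while \eqref{eq-B} gives $\kappa=(\mu_\h\otimes\id)\kappa$. So $\mu_\h$ is idempotent. It is the identity modulo $\h$, and hence it is the identity. Thus $\kappa$ is counital, and \eqref{eq-qmoment} becomes the second identity in \eqref{eq-YD}.

Applying $\Lambda\otimes\id$ to \eqref{eq-B} shows that $\kappa$ is coassociative. By \eqref{eq-B}, the element $i_Y(r)$ acts on $R\otimes\Uh$ by $r'\otimes h\mapsto r'r_0\otimes r_1h$. The first and third identities in \eqref{eq-YD} now follow by applying to $1\otimes1$ the relation $i_Y(rr')=i_Y(r')i_Y(r)$, and the relation \eqref{eq-A} with $d=\gamma(h)$.

In the spectral sequence of Lemma \ref{l-ss}, the word $\la\iota(g\otimes x)\ra$ represents $g\otimes x$ for $g\in\cO(Y)$. So it equals $\alpha(g)j(x)$ plus a function in $B_Y/\h$. By \eqref{eq-ab}, formula \eqref{eq-kappa} therefore holds up to a term in $\h R\otimes1$. This term vanishes because $\kappa$ is counital.
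\end{proof}

\section{Poisson homogeneous spaces and quasi-Poisson manifolds}\label{s-groups}

\subsection{Actions of Poisson Lie groups}
Let $G$ be a connected Poisson Lie group acting on the right of $M$. The action is Poisson if and only if the induced action of $\g$ is Poisson. The condition $H^2(G;\R)=0$ on the underlying space of $G$ means that $\pi_1(G)$ has rank at most one. It holds for simply connected groups, for compact and complex semisimple groups, and for $U(n)$ and $GL(n,\C)$.

\begin{theorem}\label{t-groups}
Assume that $H^2(G;\R)=0$. In each of the following cases $H^2(\g,\cO(M))=0$, and hence every Poisson structure on $M$ for which the action is Poisson has an equivariant quantization:

1) $G$ acts properly on a smooth manifold $M$;

2) $G$ is complex reductive and acts algebraically on a smooth affine variety $M$;

3) $G$ is a complex affine algebraic group and $M=Q\backslash G$ with $Q$ reductive;

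4) $\pi_1(G)$ is finite and $M=Q\backslash G$, where $Q$ is a closed subgroup whose continuous cohomology $H^2_c(Q,\R)$ vanishes.
\end{theorem}

\begin{proof}
By Theorem \ref{t-equiv}, only the vanishing has to be checked. The arguments are standard.

1) A cochain $c$ of $\g$ with values in $\cO(M)$ defines a smooth family $(\eta_m)_{m\in M}$ of forms on $G$ by
\[
\eta_m(y_1^L,\dots,y_p^L)(g)=c(y_1,\dots,y_p)(mg),
\]
where $y^L$ is the left invariant vector field of $y\in\g$. This identifies the Chevalley--Eilenberg complex with the complex of families such that $l_g^*\eta_m=\eta_{mg}$ for all left translations $l_g$.

Let $\eta$ be such a family of closed $2$-forms. Since $H^2(G;\R)=0$, there is a smooth family of $1$-forms $\zeta_m$ with $d\zeta_m=\eta_m$. Let $dg$ be a right Haar measure. By properness, there is a cutoff function $\varphi$ on $M$ with $\int_G\varphi(mg^{-1})\,dg=1$, where the integrand has compact support locally uniformly in $m$. Then
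\[
\zeta_m'=\int_G\varphi(mg^{-1})\;l_g^*\zeta_{mg^{-1}}\,dg
\]
satisfies $l_g^*\zeta_m'=\zeta_{mg}'$ and $d\zeta_m'=\eta_m$.

2) The module $\cO(M)$ is a direct sum of finite dimensional simple modules. So $H^2(\g,\cO(M))=H^2(\g,\C)\otimes\cO(M)^G$, and $H^2(\g,\C)=H^2(G;\C)=0$.

3) The variety $M$ is affine. The Chevalley--Eilenberg complex consists of the $Q$-invariant algebraic forms on $G$, and is a direct summand of the algebraic de Rham complex of $G$.

4) Here $H^1(G;\R)=H^2(G;\R)=0$. The van Est theorem and Shapiro's lemma \cite{Gu} give $H^2(\g,\cO(M))=H^2_c(G,\cO(M))=H^2_c(Q,k)=0$.
\end{proof}

\begin{remark}
Let $G$ be compact semisimple, or complex semisimple with $M$ affine. The obstructions to lifting an invariant function to a $\Uh$-invariant element lie in $H^1(\g,\cO(M))$, which also vanishes. Therefore the subalgebra of $\Uh$-invariants of $\cO_\h(M)$ is a flat quantization of the Poisson algebra $\cO(M)^G$, even when the quotient is singular.\hfill$\diamond$
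\end{remark}

\subsection{Quasi-Poisson manifolds}
Let $k=\C$. Let $G$ be either a compact connected semisimple group acting on a smooth manifold, or a complex semisimple group acting on a smooth affine variety. In the first case, $\g$ denotes the complexified Lie algebra.

Let $t\in\Sym^2\g$ be invariant and non-degenerate. Let $r$ be a standard quasitriangular $r$-matrix with $r+r^{21}=t$, and let $r_-$ be its skew-symmetric part. The invariant element $\phi=-[r_-,r_-]$ is, up to normalization, the Cartan trivector of $t$. A {\it quasi-Poisson structure} \cite{AKM} on $M$ is an invariant bivector field $\pi$ with $[\pi,\pi]=\rho(\phi)$. Let $\Phi\in(U\g)^{\otimes3}[[\h]]$ be the value of our associator at $\h t$.

\begin{corollary}\label{c-quasi}
For every quasi-Poisson structure $\pi$ on $M$ there is a $G$-invariant bidifferential deformation $\star$ of the product of $\cO(M)$, with unit $1$, such that
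\[
f\star g-g\star f\equiv\h\,\pi(df,dg)\pmod{\h^2},\qquad\star\circ(\star\otimes\id)=\star\circ(\id\otimes\star)\circ\rho(\Phi).
\]
\end{corollary}

\begin{proof}
The bivector field $\pi+\rho(r_-)$ is Poisson, and $\rho$ is a Poisson action for the cobracket $\delta x=\mathrm{ad}_xr$. Let $*$ be an equivariant quantization, which exists by Theorems \ref{t-equiv} and \ref{t-groups}.

By \cite[Part I, \S6]{EK}, $\Uh$ is the algebra $U\g[[\h]]$ with the coproduct $J^{-1}\Delta_0(\cdot)J$. Here $\Delta_0$ is the usual coproduct, and $J=1+\h r/2+O(\h^2)$ twists $\Phi$ to $1$. The first cohomology of $\g$ with values in the differential operators on $M$ vanishes, by Whitehead's lemma in the algebraic case and by averaging in the compact case. After conjugating by a series of differential operators, we may therefore assume that $U\g[[\h]]$ acts through $\rho$.

Set $\star=*\circ\rho(J^{-1})$. This product is invariant by \eqref{eq-meas}, and its commutator is $\h\pi$ to first order. The associativity of $*$ and the twist equation for $J$ give the last identity.
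\end{proof}

\subsection{Group-valued moment maps}
When the double is semisimple, the algebra $\cO_\h(Y)$ in Theorem \ref{t-moment} is independent of all choices.

\begin{proposition}\label{p-unique}
Assume that $\dd$ is semisimple, that $Y$ is a smooth affine variety, and that $\sigma$ comes from an algebraic group action. Then any two equivariant quantizations of $Y$ which are braided commutative Yetter--Drinfeld algebras and satisfy \eqref{eq-kappa} are isomorphic.
\end{proposition}

\begin{proof}
By \eqref{eq-YD} and \eqref{eq-kappa}, both are module algebras over the quantum double of $\Uh$, which is a deformation of $U\dd$. Both modules reduce to $\sigma$. Since $\cO(Y)$ is locally finite, $\Ext^1_{U\dd}(\cO(Y),\cO(Y))=0$. So we may identify the two modules, and every $\dd$-linear endomorphism of $\cO(Y)$ lifts to an endomorphism of this module.

Suppose that the two products agree modulo $\h^n$. Their difference at order $\h^n$ is a $\dd$-invariant Hochschild $2$-cocycle, and it is symmetric by braided commutativity. Since $Y$ is smooth, it is the coboundary of some $P\in\End(\cO(Y))$. The map $v\mapsto[\sigma(v),P]$ is a $1$-cocycle of $\dd$ with values in vector fields. By Whitehead's lemma, we can make $P$ invariant by adding a vector field. Lift $P$ to a module endomorphism and conjugate one product by $1\pm\h^nP$. The products then agree modulo $\h^{n+1}$, and we conclude by induction.
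\end{proof}

\begin{example}
Let $G$ be complex semisimple with its standard Poisson structure, so that $\dd=\g\oplus\g$. Let $\dd$ act on $Y=G$ by left and right translations. Under $\pi\mapsto\pi+\rho(r_-)$, the group-valued moment maps of \cite{AKM} correspond to the moment maps \eqref{eq-moment}; see \cite{AK}. By Proposition \ref{p-unique}, $\cO_\h(Y)$ is the braided commutative quantization of $G$ given by the twist construction of \cite{LS}, that is, the reflection equation algebra. Thus every smooth affine Hamiltonian quasi-Poisson $G$-variety has a quantization which is equivariant for the Drinfeld--Jimbo quantum group, and which receives a quantum moment map from the reflection equation algebra.\hfill$\diamond$
\end{example}

\begin{remark}
We do not know whether the cocycle $\chi$ can always be removed. The group $H^2(\g,\cO(M))$ need not vanish for the actions of a Borel subalgebra that underlie the groupoids on double Bruhat cells in \cite{LuM}, and when it does not, our method gives only a twisted quantization. All our results are formal in $\h$. For compact $G$, it would be of interest to know which of the homogeneous spaces quantized here can be specialized to a numerical value of the parameter.\hfill$\diamond$
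\end{remark}

\end{document}
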